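\documentclass[pre,preprintnumbers,amsmath,amssymb]{revtex4}
\begin{document}
\title{Accreting perfect fluid black holes in a FRW background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exact black holes in flat, open and closed FRW universes whose only source is one perfect fluid obeying the dominant energy condition everywhere. The density and expansion of the fluid are those of the background, and the mass follows the Zel'dovich--Novikov law $\dot M=4\pi AM^2(\rho+P)$ with full backreaction. No slow expansion approximation is used. The spacetimes are smooth from the big bang onward, apart from the central singularity. They are globally hyperbolic and have smooth event horizons. In a flat background with $-\rho\le P\le\rho/3$, the construction works for every $A>3\sqrt3$ and reaches every final mass below the Nariai bound. The constant $3\sqrt3$ cannot be lowered. The first and second laws hold exactly on the apparent horizon.
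\end{abstract}
\keywords{Perfect fluid; dynamical black holes; energy conditions; black hole thermodynamics.}
\maketitle

\section{Introduction}
A homogeneous and isotropic universe has the FRW line element
\begin{equation}\label{FRW}
ds^2=-dt^2+a(t)^2\Big[\frac{dr^2}{1-kr^2}+r^2d\Omega_2^2\Big],\qquad k=0,\pm1 .
\end{equation}
Let $\rho(t)$ and $P(t)$ be its total density and pressure, including any cosmological constant. We use $G=c=1$ and write $H=\dot a/a$, $K=k/a^2$ and $h=\rho+P$. The Friedmann equations read
\begin{equation}\label{Fr}
\mathcal H^2\equiv\frac{8\pi}{3}\rho=H^2+K,\qquad 4\pi h=K-\dot H,\qquad \dot\rho=-3Hh .
\end{equation}
In a spherically symmetric spacetime with areal radius $R$, the Misner--Sharp mass $m$ \cite{MS} and the surface gravity $\kappa$ \cite{Hay} are defined by
\begin{equation}\label{MS}
f\equiv\nabla^\alpha R\,\nabla_\alpha R=1-\frac{2m}{R},\qquad \kappa=\frac12\Box_2R ,
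\end{equation}
where $\Box_2$ is the wave operator of the two dimensional metric normal to the spheres. Apparent horizons lie at $f=0$. A small black hole (BH) in the universe (\ref{FRW}) is expected to absorb the surrounding fluid at the rate
\begin{equation}\label{ZN}
\dot M=4\pi AM^2h ,
\end{equation}
with a constant $A$. This estimate goes back to Zel'dovich and Novikov \cite{ZN}. For a stationary test fluid it was derived in \cite{BDE}, where radiation gives $A=6\sqrt3$.

Exact models of such BHs have been sought along three main lines. The first consists of the Swiss Cheese model \cite{ES} and the Lema\^{\i}tre--Tolman--Bondi solutions. These can have regular horizons and satisfy the energy conditions, but their matter is dust, so they do not cover a radiation era.

The second line multiplies the Schwarzschild metric by a time dependent conformal factor \cite{Thak,SD}. Sato, Maeda and Harada \cite{SMH} showed that the Thakurta metric is not a cosmological BH. They also showed that the Sultana--Dyer and Culetu classes, which are BHs, violate all the standard energy conditions at late times.

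The third line starts from McVittie's perfect fluid solution \cite{McV}, whose pressure diverges at $R=2M$ in the flat case unless $\dot H=0$. Its global structure is studied in \cite{KKM,LA}, and that of the curved versions with homogeneous density in \cite{Nolan}. The marginal spheres of the expanding McVittie chart are of past type \cite{EH}, and in the flat case the BH horizon lies at $t=\infty$. For a cosmological constant plus a fluid with constant equation of state parameter $w$, Li \cite{Li} proved that this horizon has no $C^2$ extension when $3(1+w)H(\infty)$ is less than twice its surface gravity. Accreting generalizations were obtained by adding heat flow \cite{FJ}.

Moradpour and Riazi \cite{MR} proposed a McVittie like metric for every $k$ by requiring the radial energy flux to vanish. It behaves as a BH only for slow expansion. As they note, its quasi horizon is a naked singularity near which the energy conditions fail. Recently Cadoni \emph{et al.} \cite{Cad} removed the horizon singularity by means of an anisotropic fluid. They report that the dominant energy condition (DEC) is generically violated, typically near the horizon.

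Here we obtain isotropic pressure, the DEC and a smooth event horizon together, for every $k$ and throughout the expansion history. To our knowledge this has not been achieved by an exact solution in a general background with pressure. We keep the homogeneous density of the flat McVittie solution but let the fluid shear. The local ingredients are known. Srivastava, Srivastava and Kumar \cite{SSK} reduced the field equations for shearing fluids of homogeneous density, and found that the shear is generated by a time dependent term in the mass function. The spatial metric used below appears in constant mean curvature slicings of the Schwarzschild--de Sitter spacetime \cite{BH,DB}, and with time dependent coefficients in the modified gravity solutions of De Felice \emph{et al.} \cite{DeF}. Our contribution is global: the bounds on the lapse, the resulting existence statements with the DEC, and the causal structure.

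In section II we derive the metric and state our assumptions. In section III we construct the BHs and study their horizons and thermodynamics. Section IV contains examples and extensions, and section V concludes.

\section{Metric, field equations and basic assumptions}
Consider a spherically symmetric spacetime with a radial flow $u$, and let $t$ label the slices orthogonal to $u$. Wherever $R$ is a good coordinate on the slices, the metric is
\begin{equation}\label{metric}
ds^2=-N^2dt^2+\frac{(dR-NU\,dt)^2}{F}+R^2d\Omega_2^2,\qquad N>0,\quad \Gamma\equiv\sqrt F>0 .
\end{equation}
Dots and primes denote $\partial_t$ and $\partial_R$. The vectors $u=N^{-1}\partial_t+U\partial_R$ and $e=\Gamma\partial_R$ are orthonormal, and $f=F-U^2$. The flux component of the Einstein tensor is $G(u,e)=-\frac2R[u(\Gamma)-U\,e(\ln N)]$. It vanishes if and only if
\begin{equation}\label{flux}
\dot F=2U\big(FN'-\tfrac12F'N\big).
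\end{equation}
In that case the expansion of $u$ is $\theta=U'+2U/R$. The density $\varepsilon$ and the radial and tangential pressures defined by the Einstein tensor then obey the Misner--Sharp relations and the radial Bianchi identity \cite{MS,Hay},
\begin{equation}\label{field}
m'=4\pi R^2\varepsilon,\qquad \dot m=-4\pi R^2NU(\varepsilon+p_r),\qquad
p_t-p_r=\frac R2\Big[p_r'+(\varepsilon+p_r)\frac{N'}{N}\Big].
\end{equation}
Vanishing flux does not by itself give a perfect fluid. For example, the flat metric of \cite{MR} has $N^2=F=1-2M/R$ with constant $M$, and $U=HR/N$. For it, Eq.~(\ref{field}) gives $16\pi(p_t-p_r)=(1-F)[(\dot H+4H^2)F-2H^2]/F^3$.

We therefore require $p_r=p_t\equiv p$, and we tie the solution to a background with $H>0$ by demanding $\varepsilon=\rho(t)$ and $\theta=3H(t)$. Integration in $R$ gives
\begin{equation}\label{mU}
m=M(t)+\frac{4\pi}{3}\rho R^3,\qquad U=HR-\frac{C(t)}{R^2},
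\end{equation}
and hence
\begin{equation}\label{F}
F=F_0-KR^2,\qquad F_0=1-\frac{2\mu}{R}+\frac{C^2}{R^4},\qquad \mu\equiv M+HC .
\end{equation}
The conservation law $u(\rho)=-\theta(\rho+p)$ and the second relation in (\ref{field}) yield
\begin{equation}\label{pM}
p=-\rho+\frac hN,\qquad \dot M=4\pi hC .
\end{equation}
By Eq.~(\ref{Fr}), $\dot\mu=KC+H\dot C$. Since $\dot K=-2HK$, this gives $\dot F=2U(KR-\dot C/R^2)$. As $U$ has at most one zero on each slice, Eq.~(\ref{flux}) becomes
\begin{equation}\label{lapse}
FN'-\tfrac12F'N=KR-\frac{\dot C}{R^2}.
\end{equation}
Conversely, suppose that (\ref{mU}), (\ref{F}), (\ref{lapse}) and $\dot M=4\pi hC$ hold. Then (\ref{flux}) holds. The three relations (\ref{field}) give in turn $\varepsilon=\rho$, $N(\rho+p_r)=h$ and $p_t=p_r$. We have obtained the following form of the local solution (compare \cite{SSK,DeF}).

\medskip\noindent\textbf{Result 1.} \emph{The metric (\ref{metric}) describes a perfect fluid with velocity $u$, density $\rho(t)$ and expansion $3H(t)$ if and only if Eqs.~(\ref{mU})--(\ref{lapse}) hold.}\medskip

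The shear of the fluid is proportional to $C/R^3$, and the square of the Weyl tensor is $48M^2/R^6$. The choice $M=C=0$, $N=1$ is the FRW metric with $R=ar$. The choice $C=k=0$, $N=\Gamma$ is McVittie's. A future trapped sphere needs $U<-\Gamma$, and so $C>0$. Thus, within this class and for $h>0$, \emph{future trapped spheres of symmetry require accretion}.

For $h\ge0$ and $\rho>0$, Eq.~(\ref{pM}) shows that the DEC, $|p|\le\rho$, is equivalent to
\begin{equation}\label{DEC}
N\ge y\equiv\frac{h}{2\rho}.
\end{equation}
The problem is thus to choose $C(t)$ so that $M$ stays positive and the lapse obeys (\ref{DEC}) everywhere and at all times.

We take $a(t)$ smooth, with $H>0$ for $0<t<\infty$. With the density parameter $\Omega=\mathcal H^2/H^2$, we assume that for some constant $0<\gamma<2$
\begin{equation}\label{ass}
0\le h\le\gamma\rho,\qquad \sup_t\Omega<\infty,\qquad \liminf_{t\to0}\Omega>0 .
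\end{equation}
The last two conditions are automatic for $k=0$. All three hold for any big bang mixture of radiation, dust and $\Lambda\ge0$, provided in the closed case that $\dot a$ is bounded away from zero.

These assumptions have some simple consequences. We have $\rho>0$ near $t=0$ and $\dot\rho\ge-3\gamma H\rho$, so $\rho>0$ always. The function $\mathcal H$ is nonincreasing, with a limit $H_\infty\ge0$. For $k\ne0$ the identity $\dot a^{-2}=|\Omega-1|$ gives $\inf\dot a>0$. Hence $K\to0$ and $H\to H_\infty$ for every $k$. Since $4\pi h=-\sqrt\Omega\,\dot{\mathcal H}$, the integral $I(t)=\int_t^\infty4\pi h\,dt$ is finite. For positive constants $A$ and $b$ we now set
\begin{equation}\label{law}
M=\frac{1}{A\,(b+I)},\qquad C=AM^2 .
\end{equation}
Then $\dot M=4\pi hC$, which is exactly Eq.~(\ref{ZN}). The mass is positive and nondecreasing, and it tends to $M_\infty=1/(Ab)$.

To obtain estimates that are uniform in time, choose $t_1$ and $0<\omega\le1$ with $\Omega\ge\omega^2$ for $t\le t_1$. On that interval $H\le\mathcal H/\omega$ and $I\ge\omega[\mathcal H-\mathcal H(t_1)]$. For $t\ge t_1$, both $H$ and $\mathcal H$ are at most $b_0\equiv\mathcal H(t_1)+|K(t_1)|^{1/2}$. Also $|K|\le\max(H^2,\mathcal H^2)$. So for $b\ge b_0$ and all $t$,
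\begin{equation}
AM\max\big(H,\mathcal H,|K|^{1/2}\big)\le\omega^{-2}.
\end{equation}
Put $\ell=\sqrt C=\sqrt A\,M$ and $\delta=3\omega^{-4}A^{-1/2}$. Using $\mu=M(1+AMH)$ and $4\pi h\le3\mathcal H^2$, we find
\begin{equation}\label{small}
0<\mu\le\delta\ell,\qquad \ell H\le\delta,\qquad \ell|K|^{1/2}\le\delta,\qquad 0\le\dot\ell\le\delta
\end{equation}
for all $t>0$. The number $\delta$ is small when $A$ is large, however fast the universe expands.

\section{Accreting McVittie like solution in the FRW background}
In terms of $n=N-1$, Eq.~(\ref{lapse}) reads
\begin{equation}\label{n}
Fn'-\tfrac12F'n=-\psi,\qquad \psi\equiv\frac{\dot C}{R^2}-\frac{F_0'}{2}=\frac{\dot C-\mu}{R^2}+\frac{2C^2}{R^5}.
\end{equation}
Its homogeneous solutions are the multiples of $\Gamma$. The function $F_0$ has a single critical point, a minimum at $R_m=(2C^2/\mu)^{1/3}$, and
\begin{equation}\label{eta}
F_0(R_m)=1-\eta,\qquad \eta^3=\frac{27\mu^4}{16C^2}.
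\end{equation}

\emph{Flat and open backgrounds.} Let $k\le0$ and $\eta<1$. Then $F>0$ for all $R>0$, and the unique lapse that tends to $1$ at infinity is
\begin{equation}\label{N}
N=1+\Gamma(R)\int_R^\infty\frac{\psi(s)}{\Gamma(s)^3}\,ds .
\end{equation}
It is smooth in $(t,R)$. As $R\to\infty$ we also have $F-(1-KR^2)\to0$, $U-HR\to0$ and $p\to P$, so the solution is asymptotically FRW.

To bound $N$ from below, let $\beta=\min(1,\dot C/\mu)$, which lies in $[0,1]$. Since $\mu/R^2\ge F_0'/2$, we have $\psi\ge-(1-\beta)F_0'/2$. Therefore
\begin{equation}
N\ge1-(1-\beta)J,\qquad J\equiv\Gamma(R)\int_R^\infty\frac{F_0'}{2F^{3/2}}\,ds .
\end{equation}
Let $R_*=\max(R,R_m)$ and $\lambda=|K|R_*^2$. For $s\ge R$, both $F_0'(s)$ and $F(s)-F_0(s)-\lambda=|K|(s^2-R_*^2)$ are nonpositive below $R_*$ and nonnegative above it. Hence $F_0'F^{-3/2}\le F_0'(F_0+\lambda)^{-3/2}$ on the whole range of integration, and
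\begin{equation}
J\le\Gamma(R)\Big[\frac{1}{\sqrt{F_0(R)+\lambda}}-\frac{1}{\sqrt{1+\lambda}}\Big].
\end{equation}
If $F_0(R)\ge1$, this gives $J\le0$. Otherwise we use $\Gamma(R)^2\le F_0(R)+\lambda$ to get
\[
J\le1-\sqrt{\frac{F_0(R)+\lambda}{1+\lambda}}\le1-\sqrt{F_0(R)} .
\]
In both cases $J\le1-\sqrt{1-\eta}$. Thus, at every radius,
\begin{equation}\label{bound}
N\ge L\equiv\beta+(1-\beta)\sqrt{1-\eta}.
\end{equation}
By (\ref{small}), $\eta^3\le27\delta^4/16$. For large $A$ we therefore have $\eta<1$ and $N\ge\gamma/2\ge y$ everywhere.

\emph{Closed background.} Let $k=1$ and let $\delta$ be small. The constants in the $O$ symbols below are absolute. Since $2\mu/R\le2\delta\ell/R\le2\delta+\ell^4/R^4$, we have
\begin{equation}\label{Ft}
F\ge\tilde F\equiv1-2\delta-R^2/a^2 ,
\end{equation}
so $F>0$ for $R\le a/2$. By (\ref{small}), $\mu/a$, $C/a^2$ and $\dot C/a$ are $O(\delta^2)$. For $r=R/a\in[\frac12,2]$ it follows that $F-(1-r^2)$ and $a\psi$ are $O(\delta^2)$, together with their first two $r$ derivatives. So $F$ decreases on this interval and has one simple zero, at $R_e=a[1+O(\delta^2)]$. This sphere will be the equator of the slice.

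On the same interval we use $F$ as the radial variable. Equation (\ref{n}) becomes $F\partial_Fn-n/2=g$, where $g=-\psi/F'$ and $g_F=\partial_Fg$ are $O(\delta^2)$. It has the solution
\begin{equation}\label{Nc}
n=-2g(F)+2F\int_0^1g_F(sF)\,\frac{ds}{\sqrt s}.
\end{equation}
Indeed, for $F>0$ the last term equals $2\sqrt F\int_0^Fg_F(z)z^{-1/2}dz$, and differentiation verifies the equation. This solution is smooth in $(t,F)$ at $F=0$. It is the only such solution, because $\sqrt F$ is not smooth there. It gives $N=1+O(\delta^2)$ for $a/2\le R\le R_e$.

We continue $N$ to $0<R\le a/2$ by Eq.~(\ref{lapse}). There, $\dot C\ge0$ and (\ref{Ft}) imply
\begin{equation}
\Big(\frac N\Gamma\Big)'=\frac{KR-\dot C/R^2}{F^{3/2}}\le\frac{KR}{\tilde F^{3/2}}=\big(\tilde F^{-1/2}\big)' .
\end{equation}
Hence $N/\Gamma-\tilde F^{-1/2}$ is at least its value at $R=a/2$, which is $O(\delta)$. Because $\tilde F\le1$ and $\tilde F\le F$, we conclude that
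\begin{equation}\label{boundc}
N\ge[1-O(\delta)]\sqrt{F/\tilde F}\ge1-O(\delta).
\end{equation}
Again $N\ge\gamma/2$ everywhere when $A$ is large.

To cross the equator, put $F=\sigma^2$. Near $\sigma=0$ the radius $R$ is a smooth function of $(t,\sigma^2)$, and Eq.~(\ref{flux}) turns the metric into
\begin{equation}
ds^2=-N^2dt^2+\frac{4\,(d\sigma-\sigma UN'dt)^2}{F'^2}+R^2d\Omega_2^2 .
\end{equation}
This metric is smooth and nondegenerate at $\sigma=0$, and it is invariant under $\sigma\to-\sigma$. Two copies of the region $0<R\le R_e(t)$ therefore join smoothly, with no surface layer. The equator is ruled by fluid worldlines, and each slice is a three-sphere with two antipodal points removed. We have shown the following.

\medskip\noindent\textbf{Result 2.} \emph{Let the background satisfy (\ref{ass}), with $k=0$ or $\pm1$. There are constants $A_0$ and $b_0$ such that, for all $A\ge A_0$ and $b\ge b_0$, Eqs.~(\ref{metric}), (\ref{mU}), (\ref{F}) and (\ref{law}), with the lapse (\ref{N}) or (\ref{Nc}), define an exact perfect fluid solution. It is smooth at all $t>0$, $R>0$, it obeys the DEC everywhere, and its mass obeys (\ref{ZN}). It is asymptotically FRW for $k\le0$, and it contains two antipodal masses for $k=1$.}\medskip

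\emph{The sharp range in the flat background.} For $k=0$, $H>0$ and $0\le h\le2\rho$, we have $I=H-H_\infty$ and
\begin{equation}\label{flatM}
\frac1M=\frac1{M_\infty}+A(H-H_\infty).
\end{equation}
Assume $A>3\sqrt3$ and $AM_\infty H_\infty\le1$. Then $x\equiv AMH\le1$. Using $4\pi h=3yH^2$, we find
\begin{equation}
\eta^3=\frac{27}{A^2}\,\frac{(1+x)^4}{16}\le\frac{27}{A^2}<1,\qquad
\beta=\min\Big(1,\frac{6yx^2}{1+x}\Big).
\end{equation}
By (\ref{bound}), the solution is smooth for all $t,R>0$, and $N$ has a positive lower bound. If $AM_\infty H_\infty=1$, then $x=1$ at all times. In this case $L\ge\beta=\min(1,3y)\ge y$, so the DEC holds.

Now let $x\le1$ be arbitrary and suppose that $P\le\rho/3$, that is, $y\le2/3$. At fixed $x$ and $A$, the bound $L$ is a nonnegative concave function of $y$, so $L(y)\ge\frac32\,y\,L(2/3)$. It is thus enough to prove $L\ge2/3$ at $y=2/3$, where $\beta=\min(1,4x^2/(1+x))$. There are three cases.
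\begin{itemize}
\item For $x\le2/7$ we have $\eta^3<(9/7)^4/16<(5/9)^3$, so $L\ge\sqrt{1-\eta}>2/3$.
\item For $2/7\le x\le1/2$ we have $\beta\ge16/63>1/4$ and $\eta^3<81/256<(56/81)^3$. Hence $\sqrt{1-\eta}>5/9$, and $1-L=(1-\beta)(1-\sqrt{1-\eta})<1/3$.
\item For $x\ge1/2$ we have $L\ge\beta\ge2/3$.
\end{itemize}

To see that the range is sharp, note that $\max_Rf=1-3(MH)^{2/3}$. If $H\to\infty$ as $t\to0$, every positive solution of (\ref{ZN}) has $MH\to1/A$. For $A<3\sqrt3$ the early slices then have $f<0$ at every radius. The same happens on the late slices if $3\sqrt3M_\infty H_\infty>1$.

\medskip\noindent\textbf{Result 3.} \emph{Let the background be flat and expanding, with $|P|\le\rho$. Let $A>3\sqrt3$, $0<M_\infty<\infty$ and $AM_\infty H_\infty\le1$. Then the solution with mass (\ref{flatM}) is smooth for all $t,R>0$. It obeys the DEC everywhere if either $P\le\rho/3$ at all times or $AM_\infty H_\infty=1$. So if $P\le\rho/3$, or if $H_\infty>0$, every final mass below the Nariai bound, $3\sqrt3M_\infty H_\infty<1$, is attained with the DEC. For $A<3\sqrt3$ there is no apparent horizon near a big bang.}

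\subsection*{Horizons, singularity and thermodynamics}
We now show that the solutions of Results 2 and 3 are BHs. In all of them $N$ has a positive lower bound, $\dot C$ is bounded at late times, and $F$ and $U$ converge as $t\to\infty$, with a positive limit for $F$. For $k=1$ we work in one hemisphere. The BH region is the set of events from which no future directed causal curve reaches arbitrarily large $R$, and the event horizon is its boundary.

Every future directed causal curve satisfies
\begin{equation}\label{V}
\frac{dR}{dt}\le V\equiv N(U+\Gamma),
\end{equation}
with equality for outgoing radial light rays, which we call rays. By the comparison theorem for differential equations, a causal curve cannot overtake the ray that starts at the same event.

\emph{Apparent horizon.} The function $f=1-2M/R-\mathcal H^2R^2$ is strictly concave in $R$ and tends to $-\infty$ at $R=0$. The velocity $U$ has the sign of $R-R_0$, where $R_0=(C/H)^{1/3}$. For $k=1$ we have $(R_0/a)^3\le\delta^2/\dot a$, and we take $A_0$ large enough that $R_0<a/2$. In all cases $f(R_0)=F(R_0)>0$. So $f$ has exactly one zero $R_A(t)$ below $R_0$, and $f'(R_A)>0$. For $R<R_0$ we can write $U+\Gamma=f/(\Gamma-U)$, while $U+\Gamma>0$ for $R\ge R_0$. Thus $V$ has the sign of $R-R_A$, and the spheres with $R<R_A$ are future trapped.

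From (\ref{Fr}) and (\ref{pM}) we get $\dot f=8\pi hRU$. Since $U=-\Gamma$ at $R_A$,
\begin{equation}\label{RA}
\dot R_A=\frac{8\pi hR\,\Gamma}{f'}\Big|_{R_A}\ge0 .
\end{equation}
A causal curve that enters $R<R_A$ therefore stays there, and its radius decreases.

The same sign argument applies to the late time limit of $U+\Gamma$, with $R_0=\infty$ if $H_\infty=0$. That limit has a single zero $r_b$, which is simple and is the smallest positive root of $1-2M_\infty/R-H_\infty^2R^2$. So $R_A$ tends to $r_b$ from below. On any compact interval of positive radii that excludes $r_b$, $|V|$ has a positive lower bound at late times. Also, for $k\le0$, $V=O(R)$ at large $R$, locally uniformly in $t$.

Two conclusions follow. First, every future inextendible causal curve that enters $R<R_A$ runs into $R=0$, where the Weyl invariant $48M^2/R^6$ diverges. Second, a ray that reaches $R>r_b$ either has $R\to\infty$ or, for $k=1$, arrives at the equator. In the latter case one can continue along the equator, on which $R_e\to\infty$.

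\emph{Event horizon.} Consider the rays that start at a fixed late time with $0<R<2r_b$. Those that enter $R<R_A$ and those that reach $R>r_b$ form two disjoint, nonempty open sets. By connectedness, some ray $R_E(t)$ belongs to neither. It obeys
\begin{equation}\label{RE}
R_A(t)\le R_E(t)\le r_b ,
\end{equation}
so it tends to $r_b$. To see that it is unique, write
\begin{equation}
\frac{V'}{N}=(U+\Gamma)'+(U+\Gamma)\frac{N'}{N}.
\end{equation}
By Eq.~(\ref{lapse}), $N'/N$ is bounded near $r_b$ at late times. As $(t,R)\to(\infty,r_b)$, the first term has a positive limit and the second tends to zero. Hence $V'>0$ near $r_b$ at late times. Two distinct rays there move apart, so they cannot both tend to $r_b$.

The ray $R_E$ extends back to all $t>0$ and keeps the bounds (\ref{RE}), because no ray leaves $R<R_A$ or $R>r_b$ within a hemisphere. For $k=1$ we must also check that it avoids the equator. On $R=\ell(t)$, Eq.~(\ref{small}) gives $F=2+O(\delta)$ and $U=-1+O(\delta)$. With (\ref{boundc}), this gives $V\ge\sqrt2-1-O(\delta)>\dot\ell$ for $A_0$ large, so rays cross $R=\ell$ only outward. The same estimates at $t=\infty$ give $r_b<\ell(\infty)$. Thus $R_E<\ell\le\delta a$ at late times, and therefore at all times.

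Rays do not cross one another. It follows that causal curves starting at $R\le R_E$ remain there, that those starting at $R<R_E$ end at $R=0$, and that from every event with $R>R_E$ one can reach arbitrarily large $R$. The event horizon is therefore the smooth null hypersurface $R=R_E(t)$. Its area is nondecreasing, since $\dot R_E=V\ge0$.

\emph{Global hyperbolicity.} The coordinate $t$ is a time function. Take two events $e_1$ and $e_2$, and a positive radius $R_1$ smaller than both $R(e_2)$ and $R_A(t(e_1))$. A causal curve from $e_1$ that reaches $R\le R_1$ has decreasing radius from then on, so it cannot reach $e_2$. The radius is also bounded above, by (\ref{V}) for $k\le0$ and by $R_e$ for $k=1$. All causal curves from $e_1$ to $e_2$ thus lie in one compact set. Parametrized by $t$ they are uniformly Lipschitz, and their uniform limits are causal. Hence $J^+(e_1)\cap J^-(e_2)$ is compact.

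\medskip\noindent\textbf{Result 4.} \emph{The solutions of Result 2, with $A_0$ sufficiently large, and those of Result 3 are globally hyperbolic. Each singularity $R=0$ is enclosed, at every $t>0$, by a smooth event horizon $R_E$ and an apparent horizon $R_A\le R_E$. Both radii are nondecreasing, and both tend to the BH radius of the Schwarzschild--de Sitter metric with parameters $M_\infty$ and $H_\infty\ge0$.}\medskip

The thermodynamic laws now need no approximation. For a perfect fluid, Eq.~(\ref{MS}) gives $\kappa=m/R^2-2\pi R(\rho-p)$ \cite{Hay}. On the apparent horizon,
\begin{equation}
\kappa=\frac1{2R_A}-2\pi R_A(\rho-p)=\frac{f'}{2}+\frac{2\pi R_Ah}{N}>0 ,
\end{equation}
so it is a future outer trapping horizon. Put $E=R_A/2$, $T=\kappa/2\pi$, $S=\pi R_A^2$ and $\mathcal V=4\pi R_A^3/3$. Multiplying the first expression for $\kappa$ by $R_A\,dR_A$ gives Hayward's first law \cite{Hay},
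\begin{equation}
dE=T\,dS+\tfrac12(\rho-p)\,d\mathcal V .
\end{equation}
The temperature is finite and positive at every time, and $\dot S\ge0$ by (\ref{RA}). If $H_\infty=0$, then $T\to1/(8\pi M_\infty)$. The temperature found in \cite{MR} by the slow expansion approximation is thus the exact late time limit here.

\section{Other Possibilities}
In a flat radiation universe, $H=1/(2t)$, and Eqs.~(\ref{flatM}) and (\ref{N}) become
\begin{equation}
M=\frac{M_\infty}{1+AM_\infty/(2t)},\qquad N=\Gamma\Big[1+\dot C\int_R^\infty\frac{ds}{s^2\Gamma^3}\Big].
\end{equation}
Result 3 covers every $M_\infty$, and it includes the test fluid value $A=6\sqrt3$. At early times the mass grows in proportion to $t$. This does not conflict with the argument of Carr and Hawking against such growth \cite{CH}, which assumes $p=\rho/3$ at every point. Here $N\to\infty$ and $p\to-\rho$ at the singularity. Outside the event horizon the supremum of $N$ tends to $A/4$, because $\dot C\to0$, $R_E\to2M_\infty$ and $F$ has a single minimum. For $3\sqrt3<A<16/3$ we therefore have $0<p\le\rho$ in the whole exterior at late times.

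Other functions $C(t)$ may be used in Result 1. For $k=0$ and constant $C$, the parameter $\mu$ is constant and $N=\Gamma$, so the metric is elementary. However, $M=\mu-CH$ is then negative near a big bang if $C>0$. The growing $C$ of Eq.~(\ref{law}) avoids this.

A constant central charge is included by adding $Q^2/R^2$ to $F$, which adds $-Q^2/(2R)$ to $m$. This leaves $\dot F$ unchanged, so Eq.~(\ref{lapse}) keeps its form. Equation (\ref{field}) then gives the fluid (\ref{pM}) plus the stress tensor of a Coulomb field. This statement is local, and we do not claim Results 2--4 for $Q\ne0$.

Finally, for $h>0$ the source has a Lagrangian description. The cuscuton $\mathcal L=\sqrt{-(\nabla\phi)^2}-W(\phi)$, with $\phi=\phi(t)$, is a perfect fluid of density $W$ and pressure $|\dot\phi|/N-W$. Taking $\dot\phi=h$ and $W(\phi(t))=\rho(t)$ reproduces (\ref{pM}), and the scalar field equation follows from the Bianchi identity. For the McVittie metric this identification is due to Abdalla \emph{et al.} \cite{Abd}.

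\section{Conclusions}
We studied perfect fluids whose density and expansion equal those of a FRW background. In this class a future trapped sphere of symmetry requires shear, and hence accretion when $\rho+P>0$. With the Zel'dovich--Novikov accretion law, the lapse can be bounded from below uniformly in space and time. This gives exact BHs for all three spatial curvatures, with isotropic pressure and the DEC everywhere. In place of the singular quasi horizon of \cite{MR}, they have a smooth event horizon in a globally hyperbolic spacetime. In the flat case we also found the sharp threshold $3\sqrt3$ for the accretion constant.

As in McVittie's solution, the fluid is not barotropic, and we do not claim a subluminal sound speed or the strong energy condition. The constant $A$ is a parameter of the solution and is not fixed by an equation of state. The best threshold for $k=\pm1$, recollapsing backgrounds and stability remain open.

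\end{document}
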